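# A short proof of spectral convergence for symmetrized AMV operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dias and Tewodrose proved that, on a compact Riemannian manifold with or without boundary, the eigenvalues and eigenfunctions of the symmetrized asymptotic mean value operators $\tilde\Delta_r$ converge to those of a multiple of the Neumann Laplacian. We give a short direct proof, which also yields the rate $O(r)$ for each eigenvalue. To handle the boundary, we slide each ball inward by one radius and observe that the old and new balls overlap. We also give short independent proofs of their other two theorems.

## 1. Statement and background

Let $(M^m,g)$ be a compact connected smooth Riemannian manifold with smooth, possibly empty, boundary. Write $d$ for its distance, $dy$ for its volume measure, $B_r(x)$ for the open ball, and $V(x,r)$ for the volume of that ball. Functions are real-valued, and $\|\cdot\|$ is the norm of $L^2(M)$. The symmetrized AMV operator is

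$$
\tilde\Delta_r u(x)=\frac1{r^2}\int_M k_r(x,y)\,\big(u(y)-u(x)\big)\,dy,
\qquad
k_r(x,y)=\frac12\Big(\frac1{V(x,r)}+\frac1{V(y,r)}\Big)\mathbf 1_{d(x,y)<r}.
$$

Let $\mathbb E_x$ denote the average over $y\in B_r(x)$, and put

$$
Gu(x)=\frac1r\Big(\mathbb E_x|u(y)-u(x)|^2\Big)^{1/2}.
$$

Exchanging $x$ and $y$ gives

$$
E_r(u):=\langle-\tilde\Delta_ru,u\rangle=\frac1{2r^2}\iint k_r(x,y)\,|u(y)-u(x)|^2\,dx\,dy=\frac12\|Gu\|^2 .
$$

Set $c_m=\frac1{2(m+2)}$, and define

$$
\lambda_k(r)=\inf_{\substack{U\subset L^2(M)\\ \dim U=k+1}}\ \max_{\substack{u\in U\\ \|u\|=1}}E_r(u),
\qquad
\mu_k=\min_{\substack{U\subset H^1(M)\\ \dim U=k+1}}\ \max_{\substack{f\in U\\ \|f\|=1}}\|\nabla f\|^2 .
$$

The $\mu_k$ are the Neumann eigenvalues of $-\Delta_g$. If $\partial M=\emptyset$, the Neumann condition is void.

**Theorem 1.** *Fix $k\ge0$.*

*(a) For all small $r$, the numbers $\lambda_0(r)\le\dots\le\lambda_k(r)$ are the lowest $k+1$ eigenvalues of $-\tilde\Delta_r$, counted with multiplicity. They are isolated in the spectrum, and*

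$$
|\lambda_k(r)-c_m\mu_k|\le C(M,g,k)\,r .
$$

*(b) Let $r_n\to0$, and let $u_n$ be any $L^2$-normalized eigenfunction of $-\tilde\Delta_{r_n}$ with eigenvalue $\lambda_k(r_n)$. Then a subsequence of $(u_n)$ converges in $L^2(M)$ to a smooth normalized Neumann eigenfunction with eigenvalue $\mu_k$.*

### Previous results

Without the rate, this is the main theorem of Dias and Tewodrose [DT, Theorem 3]. Theirs is the only proof I know for this operator when $\partial M\neq\emptyset$. It has three parts:

1. $L^2$ convergence of $\tilde\Delta_rf$ for Neumann test functions $f$, through a detailed study of balls near the boundary.
2. Identification of weak limits of eigenfunctions by $W^{2,2}$ duality.
3. Strong convergence, through Fourier analysis on a torus, reflection to cubes, and subdivision of bi-Lipschitz charts.

Dias [D] has since studied $L^p$ convergence of the non-symmetrized operator on singular spaces.

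For graph Laplacians on closed manifolds, Burago, Ivanov and Kurylev [BIK] obtained a first-order rate by min–max and a smoothing operator. Lu [L] extended this to manifolds with boundary. To do so he modified the operator, adding interactions along reflected geodesics, and analysed the reflected exponential map.

Related operators are treated in [LM] (ball walks on closed manifolds), [DLM] (Metropolis operators on Euclidean domains) and [PH] (kernel graph Laplacians with boundary). Variational convergence and compactness for energies like $E_r$ are studied in [KS, AB]. None of these results is used below.

### What is new

The proof consists of one smoothing lemma and the min–max principle. The interior part of the lemma is the estimate of [BIK, §5], which we reprove.

The new point is that *the boundary costs only one more application of the triangle inequality*, namely (7) below. About a ball that meets the boundary we need only the triangle inequality and the bound $V(x,r)\le Cr^m$. This removes all three parts of the proof in [DT] and needs no reflected geodesics. It also gives the rate in (a), which appears to be new for this operator when $\partial M\ne\emptyset$.

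Shifting a mollifier into a domain is a classical device; see for example [EG]. Comparing two values through a ball around a midpoint appears, for another purpose, in [BIK, §3].

## 2. Preliminaries

We use two textbook facts.

* **Weyl's theorem and min–max** [RS, §§XIII.1, XIII.4]. A compact self-adjoint perturbation does not change the essential spectrum of a bounded self-adjoint operator. The min–max values below the essential spectrum are the lowest eigenvalues, counted with multiplicity, and they are isolated.
* **The Neumann problem** [T, Chapters 4–5]. The embedding $H^1(M)\subset L^2(M)$ is compact. The Neumann Laplacian is the operator of the form $\|\nabla f\|^2$ on $H^1(M)$. It has an orthonormal eigenbasis, and its eigenfunctions are smooth up to the boundary.

From now on $r$ is small. The constants in $C$ and $O(\cdot)$ never depend on $r$, on points of $M$, or on the function $u$.

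### Interior balls

Let $M_r=\{x\in M:d(x,\partial M)\ge r\}$, with $M_r=M$ if $\partial M=\emptyset$. The collar $M\setminus M_r$ has volume $O(r)$.

Regard $M$ as a domain in a closed Riemannian manifold $N$, for instance by extending $g$ smoothly to the double. Take $r$ below the injectivity radius of $N$. On the $r$-ball of $N$ about $x$, use the coordinate

$$
\xi=r^{-1}\exp_x^{-1}(y),\qquad |\xi|<1 .
$$

In this coordinate $dy=r^m(1+O(r^2))\,d\xi$.

This ball contains $B_r(x)$. It equals $B_r(x)$ when $x\in M_r$, because a curve of length less than $r$ starting at $x$ then cannot reach $\partial M$. Hence, with $\omega_m$ the volume of the Euclidean unit ball,

$$
V(x,r)\le Cr^m\quad(x\in M),\qquad V(x,r)=\omega_mr^m\big(1+O(r^2)\big)\quad(x\in M_r). \tag{1}
$$

The moments of the Euclidean unit ball give

$$
\mathbb E_x[\xi_i]=O(r^2),\qquad \mathbb E_x[\xi_i\xi_j]=\frac{\delta_{ij}}{m+2}+O(r^2)\qquad(x\in M_r). \tag{2}
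$$

### Sliding inward

Choose a smooth vector field on $M$, of length at most $1$, that equals $\nabla d(\cdot,\partial M)$ near $\partial M$. Take the zero field if $\partial M=\emptyset$. Let $\Phi_t:M\to M$, $t\ge0$, be its flow.

Trajectories have speed at most $1$, and near the boundary their distance to it increases at unit rate. So $\Phi_t(M)\subset M_t$ for small $t$. Each $\Phi_t$ is an embedding, the flow is smooth, and $\Phi_0=\mathrm{id}$. Thus $d\Phi_r$ distorts lengths and volumes by factors $1+O(r)$, and

$$
|d\Phi_r|_{\mathrm{op}}\le1+Cr,\qquad \|h\circ\Phi_r\|\le(1+Cr)\|h\|\quad\text{for all } h\in L^2(M). \tag{3}
$$

## 3. The smoothing lemma

**Lemma 2.** *For small $r$ there is a linear map $T_r:L^2(M)\to C^1(M)$ such that*

$$
\|T_ru-u\|^2\le Cr^2E_r(u),\qquad c_m\|\nabla T_ru\|^2\le(1+Cr)\,E_r(u). \tag{4}
$$

*Proof.* Fix a finite-valued Borel representative of $u$, extended by zero to $N$.

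**Smoothing in the interior.** For $x,y\in N$ set

$$
w(x,y)=\Big(1-\frac{d_N(x,y)^2}{r^2}\Big)_+,\qquad v(x)=\frac{\int w(x,y)u(y)\,dy}{\int w(x,y)\,dy}.
$$

The weight $w$ is Lipschitz. Off the null set $\{y:d_N(x,y)=r\}$, its gradient in $x$ is $\frac2r\,\xi$ inside the ball and $0$ outside. By dominated convergence, $v$ is $C^1$ and we may differentiate under the integral.

Let $x\in M_r$. By (2),

$$
\mathbb E_x[w]=\mathbb E_x\big[1-|\xi|^2\big]=\frac2{m+2}+O(r^2).
$$

Since $0\le w\le 1$, it follows that

$$
|v(x)-u(x)|\le C\,\mathbb E_x|u(y)-u(x)|\le Cr\,Gu(x). \tag{5}
$$

Differentiate the identity $\int w(x,y)(u(y)-v(x))\,dy=0$ along a unit vector $e\in T_xM$, and divide by $V(x,r)$. This gives

$$
\mathbb E_x[w]\;\partial_ev(x)=\frac2r\,\mathbb E_x\big[(u(y)-u(x))\langle\xi,e\rangle\big]+\frac2r\,\big(u(x)-v(x)\big)\,\mathbb E_x\langle\xi,e\rangle .
$$

By Cauchy–Schwarz and (2), the first term on the right is at most $2(m+2)^{-1/2}(1+Cr^2)\,Gu(x)$. By (2) and (5), the second is at most $Cr^2\,Gu(x)$. Dividing by $\mathbb E_x[w]$ and maximizing over $e$, we get

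$$
|\nabla v(x)|\le(1+Cr^2)\sqrt{m+2}\;Gu(x)\qquad(x\in M_r). \tag{6}
$$

**Reaching the boundary.** Now let $x\in M$ be arbitrary, and put $x'=\Phi_r(x)\in M_r$. The ball $Z=B_{r/2}(\Phi_{r/2}(x))$ lies in both $B_r(x)$ and $B_r(x')$. Its centre is in $M_{r/2}$, so by (1) it fills at least a fixed fraction of each. Average the inequality

$$
|u(x')-u(x)|\le|u(y)-u(x)|+|u(y)-u(x')|
$$

over $y\in Z$. By Cauchy–Schwarz,

$$
|u(x')-u(x)|\le Cr\big(Gu(x)+Gu(x')\big). \tag{7}
$$

Define $T_ru=v\circ\Phi_r$. Apply (5) and (6) at $x'$, and use (7) and (3):

$$
|T_ru(x)-u(x)|\le Cr\big(Gu(x)+Gu(x')\big),\qquad
|\nabla T_ru(x)|\le(1+Cr)\sqrt{m+2}\;Gu(x').
$$

Square and integrate in $x$. By (3) and $\|Gu\|^2=2E_r(u)$, this gives (4). ∎

## 4. Proof of Theorem 1

In this section, constants may also depend on $k$.

**Upper bound.** Let $f$ be a unit vector in the span of the first $k+1$ Neumann eigenfunctions. This space is finite-dimensional, so $\|f\|_{C^2}\le C$. In particular $Gf\le C$ on $M$.

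For $x\in M_r$ we have $f(y)-f(x)=r\langle\nabla f(x),\xi\rangle+O(r^2)$. So (2) gives $\frac12Gf(x)^2=c_m|\nabla f(x)|^2+O(r)$. Since $M\setminus M_r$ has volume $O(r)$, we obtain $E_r(f)\le c_m\|\nabla f\|^2+Cr$. Hence

$$
\lambda_k(r)\le c_m\mu_k+Cr. \tag{8}
$$

**Existence of the eigenvalues.** Cover $M$ by finitely many balls of radius $r/2$. Every $r$-ball contains one of them, so $\inf_xV(x,r)>0$. Thus $k_r$ is bounded and symmetric, and it defines a self-adjoint Hilbert–Schmidt operator $K_r$. We have

$$
-\tilde\Delta_r=r^{-2}(a_r-K_r),\qquad a_r(x)=\int k_r(x,y)\,dy\ge\frac12 .
$$

By Weyl's theorem,

$$
\sigma_{\mathrm{ess}}(-\tilde\Delta_r)\subset\big[\tfrac1{2r^2},\infty\big). \tag{9}
$$

By (8) and (9), for small $r$ the numbers $\lambda_0(r),\dots,\lambda_k(r)$ lie below the essential spectrum. They are therefore the lowest eigenvalues, and they are isolated.

**Lower bound.** Let $U$ be the span of $k+1$ corresponding orthonormal eigenfunctions. A unit vector $u\in U$ has $E_r(u)\le\lambda_k(r)\le C$, so (4) gives $\|T_ru\|\ge1-Cr>0$. Thus $T_rU$ is a $(k+1)$-dimensional subspace of $H^1(M)$. Using it in the definition of $\mu_k$, and applying (4) again,

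$$
c_m\mu_k\le\frac{1+Cr}{(1-Cr)^2}\,\lambda_k(r)\le\lambda_k(r)+C'r .
$$

This proves (a).

**Eigenfunctions.** Put $u_{k,n}=u_n$. Complete it to an orthonormal family of eigenfunctions $u_{0,n},\dots,u_{k,n}$ with eigenvalues $\lambda_0(r_n),\dots,\lambda_k(r_n)$. By (4) and (8), for each $j\le k$,

$$
\|T_{r_n}u_{j,n}-u_{j,n}\|\to0,\qquad \limsup_n\|\nabla T_{r_n}u_{j,n}\|^2\le\mu_j .
$$

Along a subsequence, each $T_{r_n}u_{j,n}$ converges to some $f_j$, weakly in $H^1$ and strongly in $L^2$. Then $u_{j,n}\to f_j$ in $L^2$, the $f_j$ are orthonormal, and $\|\nabla f_j\|^2\le\mu_j$.

Suppose inductively that $f_0,\dots,f_{j-1}$ are Neumann eigenfunctions for $\mu_0,\dots,\mu_{j-1}$. Extend them to an orthonormal eigenbasis. The expansion of $f_j$ in this basis involves only eigenvalues at least $\mu_j$. Since $\|f_j\|=1$ and $\|\nabla f_j\|^2\le\mu_j$, it involves only the eigenvalue $\mu_j$. So $f_j$ is a Neumann eigenfunction for $\mu_j$, and in particular it is smooth. The case $j=k$ is (b). ∎

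## 5. The other two theorems of Dias and Tewodrose

The proof of Theorem 1 is complete. For completeness we now recover [DT, Theorems 1 and 2]. Neither was used above.

**Proposition 3.** *Let $X$ be a compact metric space with at least $k+1$ points, and let $\mu$ be a finite Borel measure of full support. Define $\tilde\Delta_r$ and $\lambda_j(r)$ by the formulas of Section 1. For small $r$, the numbers $0=\lambda_0(r)\le\dots\le\lambda_k(r)$ are the lowest eigenvalues of $-\tilde\Delta_r$, and they are isolated. If $X$ is connected and $k\ge1$, then $\lambda_1(r)>0$.*

The doubling hypothesis of [DT, Theorem 1] is thus unnecessary. Connectedness, which the proof in [DT] also uses, is necessary for the last assertion.

*Proof.* The proof of (9) applies verbatim. A Lipschitz function $f$ satisfies $E_r(f)\le\frac12\mu(X)\operatorname{Lip}(f)^2$. Testing on the span of $k+1$ nonzero Lipschitz functions with disjoint supports therefore bounds $\lambda_k(r)$ independently of $r$. By (9) and min–max, the first assertion follows, with constants giving $\lambda_0(r)=0$.

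If $E_r(u)=0$, then $u$ is almost everywhere constant on each ball of radius $r/2$. By full support, the constants agree on intersecting balls. So on a connected space the kernel consists of the constants, and $\lambda_1(r)>0$. ∎

**Proposition 4.** *If $f\in C^\infty(M)$ and $\partial_\nu f=0$ on $\partial M$, then $\|\tilde\Delta_rf-c_m\Delta_gf\|=O(\sqrt r)$.*

*Proof.* Constants may depend on $f$.

Let $x\in M_{2r}$. Then $B_r(x)\subset M_r$, so (1) gives $k_r(x,y)=(1+O(r^2))/V(x,r)$ on $B_r(x)$. Also

$$
f(y)-f(x)=r\langle\nabla f(x),\xi\rangle+\tfrac12r^2\,\nabla^2f(x)(\xi,\xi)+O(r^3).
$$

By (2), $\tilde\Delta_rf(x)=c_m\Delta_gf(x)+O(r)$. Since $M\setminus M_{2r}$ has volume $O(r)$, it remains to show that $\tilde\Delta_rf=O(1)$ there.

Let $x\notin M_{2r}$, and let $p$ be its nearest boundary point. Use Fermi coordinates $y=(z,s)\in H=\mathbb R^{m-1}\times[0,\infty)$. Here $z$ is a normal coordinate on $\partial M$ centred at $p$, and $s$ is the distance to $\partial M$. Then $x=(0,s_0)$ with $s_0<2r$, and $g_{ij}=\delta_{ij}+O(r)$ on $\{|y|\le6r\}$, uniformly in $p$.

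Let $B^0$ and $k_r^0$ denote the balls and the kernel of the flat half-space $H$. For $|y|\le4r$,

$$
B^0_{r-Cr^2}(y)\subset B_r(y)\subset B^0_{r+Cr^2}(y).
$$

The first inclusion follows by measuring straight segments. For the second, a curve from $y$ of $g$-length less than $r$ has Euclidean length less than $r+Cr^2$ as long as it stays in the half-ball of radius $6r$. It therefore never leaves that half-ball.

The shell between the two flat balls has volume $O(r^{m+1})$, while $|B^0_r(y)|\ge\omega_mr^m/2$. Hence $V(y,r)=(1+O(r))|B_r^0(y)|$ for $|y|\le 4r$.

It follows that the densities $k_r(x,\cdot)\sqrt{\det g}$ and $k^0_r(x,\cdot)$ are both $O(r^{-m})$, vanish outside $B^0_{r+Cr^2}(x)$, and differ by $O(r^{1-m})$ on $B^0_{r-Cr^2}(x)$. So they differ by $O(r)$ in $L^1(dz\,ds)$. Since $f(y)-f(x)=O(r)$ on their supports,

$$
r^2\tilde\Delta_rf(x)=\int_Hk_r^0(x,y)\,\big(f(y)-f(x)\big)\,dz\,ds+O(r^2).
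$$

Because $\partial_sf(p)=0$, Taylor expansion at $p$ gives $f(y)-f(x)=\langle\nabla_zf(p),z\rangle+O(r^2)$. The kernel $k^0_r(x,\cdot)$ is even in $z$ and has bounded mass. The linear term therefore integrates to zero, and $r^2\tilde\Delta_rf(x)=O(r^2)$. ∎
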